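# A short proof of the trinomial classification of extensions with two indices of inseparability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fejzullahu and Keating proved that the totally ramified separable extensions of degree $p^k$ of a local field having two distinct indices of inseparability are classified by explicit Eisenstein trinomials. We give a short, self-contained proof. Existence and uniqueness both follow from one congruence, which is proved by the binomial theorem.

## 1. The theorem

Let $K$ be a complete discretely valued field, of either characteristic, whose residue field $\kappa$ is perfect of characteristic $p$. Let $v_K$ be its normalized valuation, $\mathcal O$ its valuation ring, $t$ a fixed uniformizer, and $R$ the set of Teichmüller representatives, including $0$. Put $e=v_K(p)\le\infty$ and $q=p^k$.

Let $L/K$ be separable and totally ramified of degree $q$, and let
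$$X^q+c_1X^{q-1}+\dots+c_q \tag{1}$$
be the minimal polynomial of a uniformizer of $L$. The *indices of inseparability* of $L/K$ are $i_k=0$ and, for $0\le j<k$,
$$i_j=\min(\tilde\imath_j,\ i_{j+1}+qe),\qquad\text{where}\quad \tilde\imath_j=\min\{qv_K(c_h)-h:\ 0<h<q,\ p^{j+1}\nmid h\}.$$
They do not depend on the uniformizer [He, Theorem 7.1].

A *type* is a triple $(A,b,\omega)$, where $A$ and $b$ are integers with $1\le A\le e$, $0<b<q$ and $p\nmid b$, and where $\omega\in R\setminus\{0\}$. For each type put
$$i=qA-b,\qquad B=\frac{i}{q-1},\qquad \psi:\kappa\to\kappa,\quad \psi(r)=r^q-(-1)^Ab\omega r,$$
and fix a set $T\subset R$ of representatives for $\kappa/\psi(\kappa)$. For integers $\ell\ge1$ define the digit sets
$$D_\ell=\begin{cases}R&\text{if }\ell<B\text{ and }\ell\not\equiv b\pmod q,\\ T&\text{if }\ell=B,\\ \{0\}&\text{otherwise.}\end{cases}$$
A *standard polynomial* of this type is a polynomial
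$$X^q+(-1)^b\omega t^AX^{q-b}+(-1)^qat,\qquad a=1+\sum_{\ell\ge1}\alpha_\ell t^\ell,\quad \alpha_\ell\in D_\ell. \tag{2}$$
These are exactly the polynomials in standard form of [FK, Definition 4.1].

**Theorem** (Fejzullahu–Keating [FK, Theorem 4.4]). *Let $k\ge2$. The map $f\mapsto K[X]/(f)$ is a bijection from the standard polynomials of degree $p^k$ to the $K$-isomorphism classes of totally ramified separable extensions of $K$ of degree $p^k$ with exactly two distinct indices of inseparability.*

### Previous work

Amano [Am] treated extensions of degree $p$ of $p$-adic fields. Huynh and Keating [HK] carried part of his work over to characteristic $p$. In arbitrary degree there is a reduction theory for Eisenstein polynomials due to Krasner [Kr] and Monge [Mo], developed further in [PS] and [G+]. Its reduced polynomials are in general not trinomials.

The only earlier proof of the theorem that I know is that of [FK]. Its existence half follows all the coefficients of (1) as the uniformizer changes, using Keating's stability and perturbation theorems [K2, Theorems 4.3 and 4.5]. Its uniqueness half is a separate argument, built on norm estimates that come from a bound for elementary symmetric functions of conjugates [K1, Theorem 4.6]. These inputs rest in turn on a combinatorial study of symmetric polynomials by tilings of cycle digraphs.

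### What is new

The contribution of this paper is the proof. We write the equation for a root of (2) as $F(x)=a$, where $F$ is a fixed binomial. We then study the values of $F$ modulo the $\mathcal O$-modules
$$M_\ell=t^\ell\mathcal O+\mathfrak m^{i+\ell}\subset L,$$
where $\mathfrak m$ is the maximal ideal of $\mathcal O_L$. Changing the $\ell$-th digit of $x$ changes $F(x)$ by an explicit additive map $\kappa\to M_\ell/M_{\ell+1}$ (Lemma 2). The digit set $D_\ell$ is exactly a set of representatives for the cokernel of this map (Lemma 3). Existence follows because every coset is represented, and uniqueness because it is represented only once.

This removes the three imported theorems, the tracking of coefficients, and all the norm estimates. No conjugates, symmetric functions or ramification theory are used. The proof needs only the basic facts on Eisenstein polynomials, including $\mathcal O_L=\mathcal O[\pi]$ for a uniformizer $\pi$ [Se, I, §6].

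Several ideas are inherited. Digit-by-digit reduction through cokernels of additive maps is the method of [Kr, Mo]. Amano's iteration, as described in [HK, §2], uses a binomial minus the norm; here the norm is dropped. The modules $M_\ell$ encode the same precision as the coefficientwise congruences of [K2, FK].

## 2. The hypothesis on the indices

**Lemma 1.** *Let $k\ge2$, and put $m=\min_{0<h<q}\,(qv_K(c_h)-h)$. Then $L/K$ has exactly two distinct indices if and only if $m<qe$ and $p\nmid m$.*

*Proof.* We have $i_k=0$ and $i_j>0$ for $j<k$. So there are exactly two indices if and only if $i_0=\dots=i_{k-1}$.

Suppose this holds. Separability makes $i_0$ finite. Since $k\ge2$, we have $i_0=i_1<i_1+qe$. Hence $i_0=\tilde\imath_0$, which is prime to $p$. Thus $\min(m,qe)=i_{k-1}=i_0$ is finite and prime to $p$, which gives $m<qe$ and $p\nmid m$.

Conversely, suppose $m<qe$ and $p\nmid m$. The minimum defining $m$ is then attained at an $h$ prime to $p$. So $\tilde\imath_j=m$ for all $j<k$, and hence $i_j=m$ for all $j<k$. ∎

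A standard polynomial is Eisenstein, is separable since $p\nmid b$, and has $m=qA-b$. For $0<b<q$, the inequality $qA-b<qe$ is equivalent to $A\le e$. So by Lemma 1 the map in the theorem is well defined.

Now fix $L/K$ with exactly two indices. It remains to show that **exactly one standard polynomial has a root in $L$.**

## 3. The congruence

Let $v$ be the normalized valuation of $L$. Write $x\sim y$ if $x/y\in1+\mathfrak m$. Since $v(K^\times)=q\mathbb Z$, we have:
$$\text{if } z\in K+\mathfrak m^{n+1}\text{ and }v(z)\le n,\text{ then }q\mid v(z). \tag{3}$$

Put $P=\{x\in L: x^q\sim t\}$. The $q$-th power map is bijective on $\kappa$, so $P=\pi(1+\mathfrak m)$ for some uniformizer $\pi$. Fix this $\pi$, and let (1) be its minimal polynomial.

The finite numbers among
$$v(c_h\pi^{q-h}/t)=qv_K(c_h)-h\qquad(0<h<q)$$
are distinct modulo $q$. Their minimum is therefore attained at a single index $h=b$. Define $A$ and $\omega\in R\setminus\{0\}$ by $c_b\sim(-1)^b\omega t^A$. By Lemma 1, $(A,b,\omega)$ is a type, and $0<i<v(p)$. From now on $i$, $B$, $\psi$, $D_\ell$ and $M_\ell=t^\ell\mathcal O+\mathfrak m^{i+\ell}$ refer to this type.

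Put $\varepsilon=(-1)^{q-1}$, so that $\varepsilon\sim1$ for every $p$. Define
$$F=G+H,\qquad G(X)=\varepsilon X^q/t,\qquad H(X)=\varepsilon(-1)^b\omega t^{A-1}X^{q-b}.$$
Then $x$ is a root of (2) if and only if $F(x)=a$. For $x\in P$,
$$G(x)\sim1,\qquad H(x)\sim(-1)^b\omega\pi^i. \tag{4}$$
Dividing the equation satisfied by $\pi$ by $\varepsilon t$ gives $F(\pi)\equiv-\varepsilon c_q/t\pmod{\mathfrak m^{i+1}}$. Together with (4), this shows that
$$F(\pi)\in1+M_1,\qquad \pi^q/t\in\mathcal O+\mathfrak m^i. \tag{5}$$

Put $\mu=(-1)^bb\omega$, a unit of $\mathcal O$.

**Lemma 2.** *Let $x\in P$, $\ell\ge1$, $r\in\mathcal O$, and $\theta\equiv r\pi^\ell\pmod{\mathfrak m^{\ell+1}}$. Then*
$$F(x(1+\theta))-F(x)\equiv r^qt^\ell-\mu r\pi^{i+\ell}\pmod{M_{\ell+1}}.$$

*Proof.* The binomial theorem gives
$$(1+\theta)^{q-b}-1\equiv-br\pi^\ell\pmod{\mathfrak m^{\ell+1}},\qquad (1+\theta)^q-1\equiv\theta^q\pmod{p\theta\mathcal O_L}.$$
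Multiply these by $H(x)$ and $G(x)$ respectively, and add. By (4) and $v(p)>i$, we get
$$F(x(1+\theta))-F(x)\equiv G(x\theta)-\mu r\pi^{i+\ell}\pmod{\mathfrak m^{i+\ell+1}}.$$

It remains to show that $G(x\theta)\equiv r^qt^\ell\pmod{M_{\ell+1}}$. Write $x\theta=\pi^{\ell+1}z$, so that $z\in\mathcal O_L$ and $z\equiv r\pmod{\mathfrak m}$. Then
$$G(x\theta)=t^\ell\lambda,\qquad\text{where}\quad \lambda=\varepsilon(\pi^q/t)^{\ell+1}z^q\equiv r^q\pmod{\mathfrak m}.$$
The ring $\Lambda=\mathcal O+\mathfrak m^i$ contains $p\mathcal O_L$, and it contains $\pi^q/t$ by (5). It also contains $z^q$: if $z=\sum z_h\pi^h$ with $z_h\in\mathcal O$, then $z^q\equiv\sum z_h^q(\pi^q)^h\pmod{p\mathcal O_L}$. Hence
$$\lambda-r^q\in\Lambda\cap\mathfrak m=t\mathcal O+\mathfrak m^i.$$
Multiplying by $t^\ell$ and using $q\ell\ge\ell+1$, we obtain
$$G(x\theta)-r^qt^\ell\in t^{\ell+1}\mathcal O+\mathfrak m^{i+q\ell}\subset M_{\ell+1}.\qquad∎$$

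The quotient $V_\ell=M_\ell/M_{\ell+1}$ is a $\kappa$-vector space. It is spanned by the class $\mathbf u$ of $t^\ell$ and the class $\mathbf w$ of $\pi^{i+\ell}$. The right side of Lemma 2 defines an additive map
$$\delta_\ell:\kappa\to V_\ell,\qquad \delta_\ell(r)=r^q\mathbf u-\mu r\mathbf w.$$
Here and below, elements of $\mathcal O$ used as scalars or as arguments of $\delta_\ell$ stand for their residues.

**Lemma 3.** *For every $\ell\ge1$, the map $\alpha\mapsto\alpha\mathbf u$ induces a bijection $D_\ell\to V_\ell/\delta_\ell(\kappa)$. If $\ell<B$, then $\delta_\ell$ is injective.*

*Proof.* The difference $v(t^\ell)-v(\pi^{i+\ell})$ equals $(q-1)(\ell-B)$. If $\ell\le B$, every element of $M_{\ell+1}$ has valuation greater than $q\ell$, so $\mathbf u\ne0$.

* **$\ell<B$ and $\ell\not\equiv b\pmod q$.** Here $q\nmid i+\ell$, so $\mathbf w\notin\kappa\mathbf u$ by (3). Thus $\mathbf u,\mathbf w$ is a basis. Since $\mu$ is a unit, $\delta_\ell$ is injective and $V_\ell=\kappa\mathbf u\oplus\delta_\ell(\kappa)$ as groups. The cokernel is represented by $D_\ell=R$.

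* **$\ell<B$ and $\ell\equiv b\pmod q$.** Here $i+\ell=qj$ with $j>\ell$. Since $\pi^{i+\ell}\sim t^j$, we have $\mathbf w=0$. So $\delta_\ell(r)=r^q\mathbf u$, which is bijective because $\kappa$ is perfect. The cokernel is represented by $D_\ell=\{0\}$.

* **$\ell=B$.** Here $\pi^{i+\ell}=\pi^{q\ell}\sim t^\ell$, so $\mathbf w=\mathbf u$. Also $q-1$ divides $i=qA-b$, hence divides $A-b$, so $(-1)^A=(-1)^b$ in $\kappa$. Thus $\delta_\ell(r)=\psi(r)\mathbf u$. The cokernel is represented by $D_\ell=T$.

* **$\ell>B$.** Here $t^\ell\in\mathfrak m^{i+\ell+1}$, so $\mathbf u=0$ and $\delta_\ell(r)=-\mu r\mathbf w$ is surjective. The cokernel is represented by $D_\ell=\{0\}$. ∎

## 4. Proof of the theorem

**Existence.** We construct $x_\ell\in P$ and $\alpha_\ell\in D_\ell$ such that
$$F(x_\ell)-\Big(1+\sum_{1\le j<\ell}\alpha_jt^j\Big)\in M_\ell. \tag{6}$$
By (5) we can take $x_1=\pi$. Suppose (6) holds for $\ell$. By Lemma 3, the class of its left side in $V_\ell$ is $\alpha_\ell\mathbf u-\delta_\ell(r)$ for some $\alpha_\ell\in D_\ell$ and $r\in R$. By Lemma 2, the element $x_{\ell+1}=x_\ell(1+r\pi^\ell)$ satisfies (6) for $\ell+1$.

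The $x_\ell$ converge to some $x\in P$. Since $M_\ell\subset\mathfrak m^\ell$, we get $F(x)=a$ with $a=1+\sum\alpha_\ell t^\ell$. So $x$ is a root of a standard polynomial.

**Uniqueness.** Let $y\in L$ be a root of any standard polynomial, and denote the data of that polynomial by primes. The polynomial is Eisenstein, so $y^q\sim\varepsilon a't\sim t$. Thus $y\in P=x(1+\mathfrak m)$.

Lemma 2 with $\ell=1$ gives $F(y)\in a+M_1$. Since $G(y)+H'(y)=a'$, it follows that
$$H(y)-H'(y)=F(y)-a'\in K+\mathfrak m^{i+1}.$$
As in (4), we have $H(y)\sim(-1)^b\omega\pi^i$ and $H'(y)\sim(-1)^{b'}\omega'\pi^{i'}$. Note that $i$ determines $A$ and $b$. So if the two types were different, $H(y)-H'(y)$ would have valuation $\min(i,i')$. This number is at most $i$ and is prime to $p$, contradicting (3). Hence the types agree, and $F(y)=a'$.

We now compare the digits of $a$ and $a'$ by induction. Let $1\le\ell\le B$, and suppose that $y/x\in1+\mathfrak m^\ell$ and that $\alpha_j'=\alpha_j$ for $j<\ell$. Both conditions hold for $\ell=1$. Write $y/x\equiv1+r\pi^\ell\pmod{\mathfrak m^{\ell+1}}$ with $r\in R$. Since $F(y)-F(x)=a'-a$, Lemma 2 gives
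$$(\alpha_\ell'-\alpha_\ell)\mathbf u=\delta_\ell(r)\quad\text{in }V_\ell.$$
By Lemma 3, $\alpha_\ell'=\alpha_\ell$, and so $\delta_\ell(r)=0$. If $\ell<B$, injectivity gives $r=0$. Then $y/x\in1+\mathfrak m^{\ell+1}$, and the induction continues.

Thus the digits agree for all $\ell\le B$. For $\ell>B$ they are all zero. Hence $a'=a$, and the two standard polynomials are equal. ∎

**Remark.** The assumption $k\ge2$ was used only in Lemma 1. For $k=1$, the conditions $m<qe$ and $p\nmid m$ together say exactly that $i_0<pe$. So the same proof shows that the standard polynomials of degree $p$ classify the totally ramified separable extensions of degree $p$ with $i_0<pe$, in either characteristic.
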